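\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{mdframed}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vc}[1]{{\bf #1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vv}{\vc{v}}
\newcommand{\vU}{\vc{U}}
\newcommand{\vV}{\vc{V}}
\newcommand{\vre}{\vr_\ep}
\newcommand{\vte}{\vt_\ep}
\newcommand{\vue}{\vu_\ep}
\newcommand{\tvr}{\tilde\vr}
\newcommand{\tvt}{\tilde\vt}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\Div}{{\rm div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\D}{\,{\rm d}}
\newcommand{\dt}{\,{\rm d}t}
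\newcommand{\intO}[1]{\int_\Omega #1 \,{\rm d}x}
\newcommand{\intQ}[1]{\int_0^T\!\!\int_\Omega #1 \,{\rm d}x\,{\rm d}t}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\ess}[1]{[#1]_{\rm ess}}
\newcommand{\res}[1]{[#1]_{\rm res}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{On the incompressible limit of a strongly stratified heat conducting fluid with ill--prepared data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a compressible, viscous and heat conducting gas between two horizontal plates when the Mach and
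Froude numbers equal a small parameter $\ep$. Convergence to Majda's ``stack-of-pancakes'' model
was known for well--prepared data with a regular limit. We prove strong convergence for all data of bounded
scaled energy, and we allow the temperatures of the plates to differ by $O(\ep)$.
For renormalized solutions, the relative energy tends to zero uniformly on any time interval
bounded away from $t=0$.
\end{abstract}

\section{Introduction}
\label{i}

Let a compressible, viscous and heat conducting gas fill the horizontally periodic layer
\[
\Omega=\mathbb{T}^2\times(0,1),\qquad \mathbb{T}^2=\mathbb{R}^2/(2\mathbb{Z})^2 .
\]
If the Mach and Froude numbers are both equal to $\ep$, the density $\vr$, the temperature $\vt$ and the
velocity $\vu$ obey the scaled \emph{Navier--Stokes--Fourier (NSF) system}
\begin{align}
\partial_t\vr+\Div(\vr\vu)&=0,\label{i1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\frac1{\ep^2}\Grad p(\vr,\vt)&=\Div\bS+\frac1{\ep^2}\vr\Grad G,\label{i2}\\
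\partial_t(\vr s(\vr,\vt))+\Div(\vr s(\vr,\vt)\vu)+\Div\Big(\frac{\vc q}{\vt}\Big)&=\xi,\qquad
\xi=\frac1\vt\Big(\ep^2\bS:\Grad\vu-\frac{\vc q\cdot\Grad\vt}{\vt}\Big).\label{i3}
\end{align}
Here $G=-gx_3$ with $g>0$,
\[
\bS=\mu(\vt)\Big(\Grad\vu+\Grad^t\vu-\frac23\Div\vu\,\mathbb I\Big)+\lambda(\vt)\Div\vu\,\mathbb I,\qquad
\vc q=-\kappa(\vt)\Grad\vt,
\]
and the pressure $p$, the entropy $s$ and the internal energy $e$ satisfy Gibbs' relation $\vt Ds=De+pD(1/\vr)$.
On the plates we prescribe
\begin{equation}\label{i4}
\vu|_{\partial\Omega}=0,\qquad \vt|_{\partial\Omega}=\vt_B,\qquad \vt_B=\Theta+\ep\cT_B(x_3),
\end{equation}
where $\Theta>0$ is a constant and $\cT_B$ is an affine function. Thus the two plates may be kept at arbitrary
constant temperatures within $O(\ep)$ of $\Theta$. We are interested in the limit $\ep\to0$ when the initial data
excite fast waves of amplitude one.

\subsection{Asymptotic limit}

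The reference state is $(r,\Theta)$, where $r=r(x_3)$ is a fixed solution of the static problem
\begin{equation}\label{i5}
r\in C^1[0,1],\qquad r>0,\qquad \partial_\vr p(r,\Theta)\,r'=-rg .
\end{equation}
A prime on a function of $x_3$ is its derivative, and a bar means evaluation at $(r,\Theta)$; for instance
$\bar s=s(r,\Theta)$ and $\bar p_\vr=\partial_\vr p(r,\Theta)$. The subscript $h$ marks horizontal variables and components.
Writing $\vr\approx r+\ep\cR$, $\vt\approx\Theta+\ep\cT$, $\vu\approx\vv$ and
\begin{equation}\label{i6}
\cP=\bar p_\vr\cR+\bar p_\vt\cT,\qquad \Sigma=r(\bar s_\vr\cR+\bar s_\vt\cT),
\end{equation}
we find to leading order the equations of acoustic and internal gravity waves,
\begin{equation}\label{i7}
\ep\partial_t\cR+\Div(r\vv)=0,\qquad \ep\partial_t\Sigma+r\bar s'v_3=0,\qquad
\ep r\partial_t\vv+\Grad\cP+g\cR\vc e_3=0 .
\end{equation}
A steady solution of \eqref{i7} consists of a horizontal solenoidal field $\vv=\vU=[\vU_h,0]$ and a
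hydrostatic pair $(\cR,\cT)$ that does not depend on $x_h$. On the slow time scale, $\vU$ should solve Majda's system
\cite[Chapter 6]{Maj},
\begin{equation}\label{i8}
{\rm div}_h\vU_h=0,\qquad r(\partial_t\vU_h+\vU_h\cdot\nabla_h\vU_h)+\nabla_h\Pi=\mu(\Theta)\Delta_x\vU_h,\qquad
\vU_h|_{\partial\Omega}=0,
\end{equation}
while $(\cR,\cT)$, together with a vertical velocity $\ep W(t,x_3)$, should solve the linear problem
\begin{equation}\label{i9}
\begin{gathered}
\partial_{x_3}\cP+g\cR=0,\qquad \partial_t\cR+\partial_{x_3}(rW)=0,\qquad
\partial_t\Sigma+r\bar s'W=\frac{\kappa(\Theta)}{\Theta}\partial^2_{x_3}\cT,\\
W=0,\quad \cT=\cT_B\quad\mbox{for } x_3=0,1 .
\end{gathered}
\end{equation}

System \eqref{i8} was derived from \eqref{i1}--\eqref{i4} by Basari\'c, Bella, Feireisl, Oschmann and Titi
\cite[Theorem 4.1]{BBFOT}. They assume that $\cT_B=0$ and that the data are \emph{well prepared}: the initial relative energy with
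respect to $(r,\Theta,\vU_0)$ tends to zero, where $\vU_0$ is horizontal, solenoidal, and belongs to $W^{3,q}\cap W^{1,q}_0$ for all $q<\infty$. No waves are then
present, and $\cR=\cT=0$. For the inviscid analogue, again with well--prepared data, see Bruell and Feireisl \cite{BF}.
Ill--prepared data have been treated in neighbouring regimes with different limits. Barotropic
fluids lead to the anelastic system, see Masmoudi \cite{Mas}, Feireisl et al.~\cite{FMNS}, and the recent work of Ou and Wang \cite{OW}.
Low stratification leads to the Oberbeck--Boussinesq system, see Fanelli and Feireisl \cite{FF}.
To our knowledge, the present limit has not been established for ill--prepared data.

We prove it assuming only that the scaled initial energy is bounded. The waves disappear in an initial layer,
the convergence is strong, and the limit solves \eqref{i8}, \eqref{i9}. The theorem of \cite{BBFOT} is recovered as a special case,
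with $W^{1,2}_0$ in place of $W^{3,q}\cap W^{1,q}_0$.

The mechanism is damping at the boundary. Desjardins, Grenier, Lions and Masmoudi \cite{DGLM} discovered that a viscous boundary
layer damps acoustic waves under a geometric condition on the domain. This condition fails between flat plates, cf.~\cite[Chapter 7]{FN}.
Jiang and Masmoudi \cite{JM1}, \cite{JM2} observed that thermal dissipation makes it unnecessary.
These works concern a homogeneous background and construct a boundary layer for each acoustic mode.
Here the wave operator has variable, merely continuous, coefficients and also carries internal waves, whose frequencies accumulate at zero.

\subsection{The strategy of the convergence proof}

We construct no boundary layers. The dissipation bounds the velocity and the temperature deviation in $L^2(0,T;W^{1,2})$,
so \emph{both} Dirichlet conditions survive in any weak limit. A time--periodic solution of \eqref{i7} that satisfies both is steady.
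By compactness, this yields a resolvent estimate that is uniform in the frequency, and Plancherel's theorem in time then removes all waves at once.
The passage from resolvent to space--time estimates is borrowed from control theory, cf.~Burq and Zworski \cite{BZ}.
A pressure estimate in the manner of Feireisl and Petzeltov\'a \cite{FP} rules out oscillations and concentrations of the density deviation.
Finally, we show that \emph{every} finite energy solution of \eqref{i8} satisfies the energy equality. This makes the convergence uniform in time.

Weak solutions of the NSF system and of the target problem are introduced in Sections \ref{L} and \ref{S}. The main result is
stated in Section \ref{M} and proved in Sections \ref{B} and \ref{co}. Section \ref{E} contains the analysis of the target problem.

\section{Weak solutions to the primitive NSF system}
\label{L}

Fix $T>0$. We abbreviate $L^p(0,T;L^q(\Omega))$ to $L^pL^q$, and similarly for Sobolev spaces.
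The following notion, due to Chaudhuri and Feireisl \cite{CF}, is the one used in \cite{BBFOT}.

\begin{Definition}[{\bf Weak solution to the NSF system}]\label{DL1}
Let $\vr\ge0$ and $\vt>0$ a.e., $\vr\in L^\infty L^\gamma$ for some $\gamma>1$, $\vu,\ \vt-\vt_B\in L^2W^{1,2}_0$, and $\log\vt\in L^2W^{1,2}$.
We call $(\vr,\vt,\vu)$ a weak solution with data $(\vr_0,\vt_0,\vu_0)$ if the integrals below are finite and the following relations hold, where $s_0=s(\vr_0,\vt_0)$, $e_0=e(\vr_0,\vt_0)$.
\begin{itemize}
\item {\bf Equation of continuity.} For $\varphi\in C^1_c([0,T)\times\overline\Omega)$,
\[
\intQ{[\vr\partial_t\varphi+\vr\vu\cdot\Grad\varphi]}=-\intO{\vr_0\varphi(0)}.
\]
\item {\bf Momentum equation.} For $\bfphi\in C^1_c([0,T)\times\Omega;\mathbb{R}^3)$,
\[
\intQ{\Big[\vr\vu\cdot\partial_t\bfphi+(\vr\vu\otimes\vu-\bS):\Grad\bfphi+\frac{p\,\Div\bfphi+\vr\Grad G\cdot\bfphi}{\ep^2}\Big]}
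=-\intO{\vr_0\vu_0\cdot\bfphi(0)}.
\]
\item {\bf Entropy inequality.} For $0\le\varphi\in C^1_c([0,T)\times\Omega)$,
\begin{equation}\label{L1}
\sigma[\varphi]:=-\intQ{\Big[\vr s\,\partial_t\varphi+\Big(\vr s\vu+\frac{\vc q}\vt\Big)\cdot\Grad\varphi\Big]}-\intO{\vr_0s_0\varphi(0)}\ge\intQ{\xi\varphi}.
\end{equation}
\item {\bf Ballistic energy inequality.} For $0\le\psi\in C^1_c[0,T)$ and $0<\tvt\in C^1([0,T]\times\overline\Omega)$ with $\tvt|_{\partial\Omega}=\vt_B$,
\begin{multline}\label{L2}
-\intQ{\partial_t\psi\Big[\frac{\ep^2}2\vr|\vu|^2+\vr e-\tvt\vr s\Big]}+\intQ{\psi\,\tvt\,\xi}\\
\le\intQ{\psi\Big[\vr\vu\cdot\Grad G-\vr s\,\partial_t\tvt-\Big(\vr s\vu+\frac{\vc q}\vt\Big)\cdot\Grad\tvt\Big]}\\
+\psi(0)\intO{\Big[\frac{\ep^2}2\vr_0|\vu_0|^2+\vr_0e_0-\tvt(0)\vr_0s_0\Big]}.
\end{multline}
\end{itemize}
The solution is \emph{renormalized} if, in addition,
\begin{equation}\label{L3}
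\partial_tb(\vr)+\Div(b(\vr)\vu)+\big(\vr b'(\vr)-b(\vr)\big)\Div\vu=0
\end{equation}
holds against test functions in $C^1_c((0,T)\times\overline\Omega)$ for every $b\in C^1[0,\infty)$ that is constant for large arguments.
\end{Definition}

By \eqref{L1}, $\sigma$ and $\sigma^d=\sigma-\xi$ are non--negative Radon measures on $[0,T)\times\Omega$.
Property \eqref{L3} is customary in the existence theory, cf.~\cite[Chapters 2, 3]{FN}. It is not part of the definition in \cite{BBFOT},
and we use it only in part (ii) of Theorem \ref{MT}.

\subsection{Constitutive relations}
\label{CR}

Our hypotheses are those of \cite{BBFOT}. With $Z=\vr\vt^{-3/2}$ and $a>0$,
\[
p=\vt^{\frac52}P(Z)+\frac a3\vt^4,\qquad e=\frac32\frac{\vt^{\frac52}}\vr P(Z)+\frac a\vr\vt^4,\qquad s=\mathcal S(Z)+\frac{4a}3\frac{\vt^3}\vr,
\]
where $P\in C^1[0,\infty)$, $P(0)=0$, $P'>0$, and
\begin{gather*}
0<\frac{\frac53P(Z)-P'(Z)Z}{Z}\le c,\qquad \lim_{Z\to\infty}\frac{P(Z)}{Z^{5/3}}>0,\\
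\mathcal S'(Z)=-\frac32\,\frac{\frac53P(Z)-P'(Z)Z}{Z^2},\qquad \lim_{Z\to\infty}\mathcal S(Z)=0 .
\end{gather*}
The transport coefficients are of class $C^1$ and satisfy
\[
1+\vt\lesssim\mu(\vt),\quad|\mu'(\vt)|\lesssim1,\quad0\le\lambda(\vt)\lesssim1+\vt,\quad\kappa(\vt)\approx1+\vt^\beta,\quad\beta>6 .
\]
Here $\lesssim$ and $\approx$ denote one--sided and two--sided bounds with constants independent of $\ep$. It follows that
\begin{gather}
\partial_\vr p>0,\qquad\partial_\vt s>0,\qquad 0<\partial_\vt p=-\vr^2\partial_\vr s\lesssim\vr+\vt^3,\label{L4}\\
\vr^{\frac53}+\vt^4\lesssim p\approx\vr e\lesssim1+\vr^{\frac53}+\vt^4,\qquad |\vr s|^{\frac65}\lesssim1+\vr^{\frac53}+\vt^4 .\label{L5}
\end{gather}
The last bound uses $0\le\mathcal S(Z)\lesssim1+[\log(1/Z)]^+$. In particular, the stratification is stable: $\bar s'=\bar s_\vr r'>0$ on $[0,1]$.

\subsection{Relative energy}

The scaled relative energy is
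\begin{align}
E_\ep(\vr,\vt,\vu\,|\,\tvr,\tvt,\tilde\vu)
&=\frac\vr2|\vu-\tilde\vu|^2+\frac1{\ep^2}\Big[\vr e-\tvt\vr s-\Big(\tilde e-\tvt\tilde s+\frac{\tilde p}{\tvr}\Big)\vr+\tilde p\Big]\nonumber\\
&=\frac\vr2|\vu-\tilde\vu|^2+\frac1{\ep^2}\Big[\int_{\tvr}^\vr(\vr-z)\frac{\partial_\vr p(z,\tvt)}z\D z+\vr\int_{\tvt}^\vt(z-\tvt)\,\partial_\vt s(\vr,z)\D z\Big],\label{L6}
\end{align}
where $\tilde e,\tilde s,\tilde p$ are evaluated at $(\tvr,\tvt)$. Put
\[
K=[\vr_-,\vr_+]\times[\Theta/2,2\Theta],\qquad\vr_-=\tfrac12\min r,\qquad\vr_+=2\max r .
\]
For $(\tvr,\tvt)$ in a compact subset of the interior of $K$, \cite[Lemma 5.1]{FN} and \eqref{L5}, \eqref{L6} give
\begin{equation}\label{L7}
E_\ep(\vr,\vt,\vu\,|\,\tvr,\tvt,\tilde\vu)\approx\vr|\vu-\tilde\vu|^2+\frac1{\ep^2}
\begin{cases}|\vr-\tvr|^2+|\vt-\tvt|^2&\mbox{if }(\vr,\vt)\in K,\\ 1+\vr^{5/3}+\vt^4&\mbox{otherwise.}\end{cases}
\end{equation}

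\section{Weak solutions to the target problem}
\label{S}

Let $H$ be the space $L^2(\Omega;\mathbb{R}^5)$ of triples $X=(\cR,\cT,\vv)$ with the scalar product
\[
\la X,Y\ra=\intO{\Big[\frac{\bar p_\vr}r\cR\tilde\cR+r\bar s_\vt\cT\tilde\cT+r\vv\cdot\tilde\vv\Big]},\qquad Y=(\tilde\cR,\tilde\cT,\tilde\vv).
\]
The quantities $\cP$ and $\Sigma$ are always attached to $X$ by \eqref{i6}. The steady solutions of \eqref{i7} form the closed subspace $\cN=\cN_1\oplus\cN_2$,
\begin{align*}
\cN_1&=\{(\cR,\cT,0):\ \cR,\cT\mbox{ depend only on }x_3,\ \cP'+g\cR=0\},\\
\cN_2&=\{(0,0,[\vU_h,0]):\ {\rm div}_h\vU_h=0\}.
\end{align*}
We denote by $\bP$ the orthogonal projection of $H$ onto $\cN$, and set $\bQ={\rm Id}-\bP$. On the velocity, $\bP$ discards $v_3$ and
applies to $\vv_h$ the Helmholtz projection $\vc H$ of $\mathbb{T}^2$ in each layer.

Put $\alpha=\cP/r$. By \eqref{i5} and \eqref{L4}, the hydrostatic condition $\cP'+g\cR=0$ is equivalent to
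\begin{equation}\label{S1}
\alpha'=\bar s'\,\cT .
\end{equation}
Hence $\cN_1$ is parametrized by $(\cT,\alpha(0))\in L^2(0,1)\times\mathbb{R}$. Using \eqref{L4} again, we get
\begin{equation}\label{S2}
\la X,Y\ra=\intO{\big[\cR\tilde\alpha+\Sigma\tilde\cT+r\vv\cdot\tilde\vv\big]}\qquad\mbox{for }X\in H,\ Y\in\cN,
\end{equation}
where $\tilde\alpha$ belongs to $Y$. The set $\cN_0$ of all $Y\in\cN$ with $\tilde\cT\in C^\infty_c(0,1)$ and $\tilde\vv\in C^\infty_c(\Omega;\mathbb{R}^3)$ is dense in $\cN$.
Let $Y_B$ be the element of $\cN_1$ with temperature $\cT_B$ and $\alpha_B(0)=0$.

If we test the two evolution equations in \eqref{i9} by $\tilde\alpha$ and $\tilde\cT$ and add them, then $W$ drops out by \eqref{S1}. This motivates the next definition.

\begin{Definition}[{\bf Weak solution to the target problem}]\label{DS1}
A function $X=(\cR,\cT,\vU)$ in $C_{\rm weak}([0,T];\cN)$ with $\vU,\ \cT-\cT_B\in L^2W^{1,2}_0$ is a weak solution of \eqref{i8}, \eqref{i9} if
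\begin{equation}\label{S3}
\la X(\tau)-X(0),Y\ra=\int_0^\tau\!\!\intO{\Big[\big(r\vU\otimes\vU-\mu(\Theta)\Grad\vU\big):\Grad\tilde\vv-\frac{\kappa(\Theta)}\Theta\Grad\cT\cdot\Grad\tilde\cT\Big]}\dt
\end{equation}
for all $\tau\in[0,T]$ and $Y\in\cN_0$.
\end{Definition}

The definition contains no energy inequality. Set
\[
\cD=\intO{\Big[\mu(\Theta)|\Grad\vU|^2+\frac{\kappa(\Theta)}\Theta|\Grad\cT|^2\Big]},\qquad d=\frac{\kappa(\Theta)}\Theta\intO{|\cT_B'|^2}.
\]

\begin{mdframed}
\begin{Theorem}[{\bf Energy equality, regularity, uniqueness}]\label{TS}
Every weak solution $X=(\cR,\cT,\vU)$ of the target problem has the following properties.
\begin{enumerate}[(a)]
\item $X\in C([0,T];H)$, and for all $0\le t_1\le t_2\le T$,
\begin{equation}\label{S4}
\Big[\frac12\|X\|_H^2-\la X,Y_B\ra\Big]_{t_1}^{t_2}+\int_{t_1}^{t_2}\cD\dt=d\,(t_2-t_1).
\end{equation}
\item For any $\delta>0$, we have $\cR,\cT\in L^\infty((\delta,T)\times\Omega)$ and $\vU\in L^\infty(\delta,T;W^{1,2}_0)$.
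One may take $\delta=0$ if $\vU(0)$ and $\cT(0)-\cT_B$ belong to $W^{1,2}_0$.
\item The pair $(\cR,\cT)$ is uniquely determined by $X(0)$. So is $\vU$ if $\nabla_h\vU(0)\in L^2(\Omega)$.
\end{enumerate}
\end{Theorem}
\end{mdframed}

The proof is given in Section \ref{E} and does not depend on Sections \ref{M}--\ref{co}.

\section{Main result}
\label{M}

\begin{mdframed}
\begin{Theorem}[{\bf Singular limit for ill--prepared data}]\label{MT}
Assume the hypotheses of Section \ref{CR}, and let $r$ satisfy \eqref{i5}. Let $(\vre,\vte,\vue)$, $\ep\to0$, be weak solutions of \eqref{i1}--\eqref{i4} whose data satisfy
\begin{gather}
\intO{E_\ep(\vr_{0,\ep},\vt_{0,\ep},\vu_{0,\ep}\,|\,r,\Theta,0)}\lesssim1,\label{M1}\\
\Big(\frac{\vr_{0,\ep}-r}\ep,\ \frac{\vt_{0,\ep}-\Theta}\ep,\ \frac{\vr_{0,\ep}\vu_{0,\ep}}r\Big)\to X_0\quad\mbox{weakly in }L^1(\Omega).\label{M2}
\end{gather}
Then $X_0\in H$, and there is a weak solution $X=(\cR,\cT,\vU)$ of the target problem with $X(0)=\bP X_0$ such that the following
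holds along a subsequence.
\begin{enumerate}[(i)]
\item We have $(\vre-r)/\ep\to\cR$ weakly-$*$ in $L^\infty L^{5/3}$, and
\[
\vue\to\vU,\qquad\frac{\vte-\Theta}\ep\to\cT\qquad\mbox{strongly in }L^2((0,T)\times\Omega).
\]
\item If the solutions are renormalized, then for every $\delta\in(0,T)$
\begin{gather}
\esssup_{t\in(\delta,T)}\intO{E_\ep(\vre,\vte,\vue\,|\,r+\ep\cR,\Theta+\ep\cT,\vU)}\to0,\label{M3}\\
\vue\to\vU,\qquad\frac{\vte-\Theta}\ep\to\cT\qquad\mbox{strongly in }L^2(\delta,T;W^{1,2}(\Omega)).\label{M4}
\end{gather}
\item If $X_0=(\cR_0,\cT_0,\vU_0)\in\cN$, with $\vU_0,\ \cT_0-\cT_B\in W^{1,2}_0$, and
\begin{equation}\label{M5}
\intO{E_\ep(\vr_{0,\ep},\vt_{0,\ep},\vu_{0,\ep}\,|\,r+\ep\cR_0,\Theta+\ep\cT_0,\vU_0)}\to0,
\end{equation}
then \eqref{M3}, \eqref{M4} hold with $\delta=0$, whether or not the solutions are renormalized.
\end{enumerate}
If $\nabla_h\vU(0)\in L^2(\Omega)$, then $X$ is unique and the whole family converges.
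\end{Theorem}
\end{mdframed}

Hypothesis \eqref{M2} only names the limit: by \eqref{M1} and \eqref{L7}, it always holds along a subsequence. The data in (i) and (ii) may thus oscillate and concentrate, and
they need satisfy no constraint or boundary condition. Part (iii) with $\cT_B=\cR_0=\cT_0=0$ contains \cite[Theorem 4.1]{BBFOT}.

\begin{Remark}
If $X_0\notin\cN$, the convergence cannot be uniform up to $t=0$. Indeed, \eqref{B1}--\eqref{B3} below show that the rescaled solution stays weakly close
to $X_0\ne X(0)$ for $0<t<\ep^2$.
We obtain no rate of convergence, and we do not treat plates whose temperatures differ by a quantity of order one.
\end{Remark}

\section{Uniform bounds}
\label{B}

From now on $\ep$ is small. We write $\bS_\ep$, $\xi_\ep$, $\sigma_\ep$, $\sigma_\ep^d$ for the quantities associated with $(\vre,\vte,\vue)$, and
\begin{gather*}
\cR_\ep=\frac{\vre-r}\ep,\qquad\cT_\ep=\frac{\vte-\Theta}\ep,\qquad\vc j_\ep=\frac{\kappa(\vte)}{\vte}\Grad\cT_\ep,\\
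\Sigma_\ep=\vre\frac{s(\vre,\vte)-\bar s}\ep,\qquad\cP_\ep=\frac{p(\vre,\vte)-\bar p}\ep .
\end{gather*}
The weak formulation gives the following exact equations, together with their initial conditions:
\begin{align}
\ep\partial_t\cR_\ep+\Div(\vre\vue)&=0,\label{B1}\\
\ep\partial_t\Sigma_\ep+\bar s'\vre u_{\ep,3}&=\ep\,\Div(\vc j_\ep-\Sigma_\ep\vue)+\sigma_\ep,\label{B2}\\
\ep\partial_t(\vre\vue)+\Grad\cP_\ep+g\cR_\ep\vc e_3&=\ep\,\Div(\bS_\ep-\vre\vue\otimes\vue).\label{B3}
\end{align}
For \eqref{B2}, subtract from \eqref{L1} the equation of continuity tested by $\bar s\varphi$. In analogy with \eqref{S2}, we put
\[
\Lambda_\ep=(\cR_\ep,\Sigma_\ep,\vre\vue),\qquad\ell_\ep(t;Y)=\intO{\Lambda_\ep(t)\cdot(\tilde\alpha,\tilde\cT,\tilde\vv)}\quad\mbox{for }Y\in\cN_0\cup\{Y_B\}.
\]
Values at $t=0$ are those computed from the initial data. Following \cite{FN}, $\ess f$ is the product of $f$ with the indicator of $\{(\vre,\vte)\in K\}$, and $\res f=f-\ess f$.

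\subsection{Energy estimates}

Define
\[
\cE_\ep=\intO{E_\ep(\vre,\vte,\vue\,|\,r,\Theta,0)},\qquad\cD_\ep=\frac1{\ep^2}\intO{\vt_B\,\xi_\ep}.
\]
We need to control the whole measure $\sigma_\ep$, and not only $\xi_\ep$. For this purpose take $\tvt=\vt_B-\chi$ in \eqref{L2}, where
$\chi\in C^\infty_c(\Omega)$, $0\le\chi\le\Theta/2$. By \eqref{L1}, the terms containing $\chi$ add up to $\sigma_\ep^d[\psi\chi]$ on the left--hand side. We let $\chi\nearrow\Theta/2$.

Next, test the equation of continuity by $\psi\Phi$, where
\[
\Phi=\bar e-\vt_B\bar s+\bar p/r+\ep\alpha_B,\qquad\Phi'=-g-\ep\cT_B'\bar s
\]
by Gibbs' relation, \eqref{i5} and \eqref{S1}. The quantity $\cE_\ep-\ell_\ep(\cdot;Y_B)$ differs by a constant from
\[
\intO{\Big[\frac12\vre|\vue|^2+\frac1{\ep^2}\big(\vre e-\vt_B\vre s-\vre\Phi\big)\Big]}.
\]
Subtracting the two relations, we therefore obtain
\begin{equation}\label{B4}
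\Big[\cE_\ep-\ell_\ep(\cdot;Y_B)\Big]_{t_1}^{t_2}+\int_{t_1}^{t_2}\cD_\ep\dt+\frac\Theta{2\ep^2}\sigma^d_\ep([t_1,t_2)\times\Omega)
\le\int_{t_1}^{t_2}\Big(d_\ep-\cT_B'\intO{\Sigma_\ep u_{\ep,3}}\Big)\dt
\end{equation}
for a.a.\ $t_1<t_2$, and also for $t_1=0$ and a.a.\ $t_2$. The contribution $d_\ep$ of the heat flux is a constant, computed by integrating along vertical segments:
\[
d_\ep=\frac{\cT_B'}\ep\intO{\frac{\kappa(\vte)}{\vte}\partial_{x_3}\vte}
=\frac{|\mathbb{T}^2|\,\cT_B'}\ep\int_{\vt_B(0)}^{\vt_B(1)}\frac{\kappa(z)}z\D z\to d .
\]

By Korn's inequality in $W^{1,2}_0$ and the hypotheses on $\mu$ and $\kappa$,
\begin{equation}\label{B5}
\cD_\ep\gtrsim\|\vue\|^2_{W^{1,2}}+\ep^{-2}\|\Grad\log\vte\|_{L^2}^2+\ep^{-2}\|\Grad\vte^m\|^2_{L^2},\qquad1\le m\le\beta/2 .
\end{equation}
By \eqref{L5} and \eqref{L7},
\begin{equation}\label{B6}
\|\ess{(\cR_\ep,\cT_\ep,\Sigma_\ep)}\|_{L^2}\lesssim\cE_\ep^{\frac12},\qquad
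\|\res{(\cR_\ep,\Sigma_\ep,\cP_\ep)}\|_{L^1}\lesssim\ep\cE_\ep,\qquad
\|\res{\Sigma_\ep}\|_{L^{6/5}}\lesssim\ep^{\frac23}\cE_\ep^{\frac56}.
\end{equation}
Consequently $|\ell_\ep(\cdot;Y_B)|\le\frac12\cE_\ep+C$, and \eqref{B4} shows that $\cE_\ep$ is locally bounded on $[0,T)$ for each $\ep$. Moreover,
\[
\Big|\cT_B'\intO{\Sigma_\ep u_{\ep,3}}\Big|\lesssim\|\Sigma_\ep\|_{L^{6/5}}\|\vue\|_{L^6},\qquad
\|\Sigma_\ep\|_{L^{6/5}}^2\lesssim\cE_\ep+\ep^{\frac43}\cE_\ep^{\frac53}.
\]
Absorbing $\|\vue\|_{L^6}$ by means of \eqref{B5}, we arrive at
\[
\cE_\ep(\tau)+\int_0^\tau\cD_\ep\dt+\ep^{-2}\sigma^d_\ep([0,\tau)\times\Omega)\le y(\tau):=C+C\int_0^\tau\big(\cE_\ep+\ep^{\frac43}\cE_\ep^{\frac53}\big)\dt .
\]
As long as $y\le\ep^{-2}$, we have $y'\le2Cy$. Hence $y\le C\exp(2CT)$ on $[0,T)$ if $\ep$ is small, and
\begin{equation}\label{B7}
\esssup_{(0,T)}\cE_\ep+\int_0^T\cD_\ep\dt+\ep^{-2}\sigma_\ep([0,T)\times\Omega)\lesssim1 .
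\end{equation}

\subsection{Consequences of the energy estimates}

From \eqref{L7}, \eqref{B5}--\eqref{B7} and Poincar\'e's inequality we get
\begin{gather}
\|\vue\|_{L^2W^{1,2}}+\Big\|\frac{\vte^m-\Theta^m}\ep\Big\|_{L^2W^{1,2}}\lesssim1\qquad(1\le m\le\beta/2),\label{B8}\\
\|\res{1+\vre^{5/3}+\vte^4}\|_{L^\infty L^1}\lesssim\ep^2,\qquad\|\res{\cR_\ep}\|_{L^\infty L^{5/3}}+\|\res{\Sigma_\ep}\|_{L^\infty L^{6/5}}\to0 .\label{B9}
\end{gather}
In particular, $\vre\to r$ in $L^\infty L^{5/3}$ and $\vte\to\Theta$ in $L^\infty L^4$. H\"older's inequality and $W^{1,2}\subset L^6$ yield
\begin{equation}\label{B10}
\begin{gathered}
\|\vre\vue\|_{L^\infty L^{5/4}}+\|\vre|\vue|^2\|_{L^\infty L^1\cap L^1L^{15/14}}+\|\bS_\ep\|_{L^2L^{4/3}}+\|\Sigma_\ep\vue\|_{L^2L^1}\lesssim1,\\
\|\ess{\vc j_\ep}\|_{L^2L^2}\lesssim1,\qquad\|\res{\vc j_\ep}\|_{L^1L^1}\to0 .
\end{gathered}
\end{equation}
For the last claim, note that $|\vc j_\ep|\lesssim\ep^{-1}\big(|\Grad\log\vte|+\vte^{\beta/2}|\Grad\vte^{\beta/2}|\big)$, while
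$\|\res{1+\vte^{\beta/2}}\|_{L^2L^2}\lesssim\ep^{2/3}\|1+\vte^{\beta/2}\|_{L^2L^6}\to0$.

It is convenient to write the energy as an exact square. On $K$, the bracket in \eqref{L6} with $(\tvr,\tvt)=(r,\Theta)$ equals
\[
\frac12\,m^2\,\frac{\bar p_\vr}r(\vr-r)^2+\frac12\,n^2\,r\bar s_\vt(\vt-\Theta)^2,
\]
where $m,n$ are positive continuous functions of $(x_3,\vr,\vt)$ that equal $1$ at $(\vr,\vt)=(r(x_3),\Theta)$.
Let $m_\ep,n_\ep$ be their values at $(\vre,\vte)$ on the essential set, and $1$ elsewhere. These weights are bounded above and away from zero, and
\begin{equation}\label{B11}
m_\ep,\ n_\ep,\ \sqrt{\vre/r}\to1\quad\mbox{in }L^\infty L^3 .
\end{equation}
Define
\[
X_\ep=\Big(m_\ep\ess{\cR_\ep},\ n_\ep\ess{\cT_\ep},\ \sqrt{\vre/r}\,\vue\Big).
\]
Then
\begin{equation}\label{B12}
\cE_\ep=\frac12\|X_\ep\|_H^2+\cE_\ep^{\rm res},\qquad\cE_\ep^{\rm res}\approx\frac1{\ep^2}\intO{\res{1+\vre^{5/3}+\vte^4}},
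\end{equation}
so $X_\ep$ is bounded in $L^\infty(0,T;H)$.

For $X=(\cR,\cT,\vv)$ write $MX=(\cR,\Sigma,r\vv)$ and $\cP[X]=\cP$. We claim that
\begin{equation}\label{B13}
\Lambda_\ep-MX_\ep\to0,\qquad\cP_\ep-\cP[X_\ep]\to0\qquad\mbox{in }L^\infty L^1 .
\end{equation}
For the momentum, the difference is $(\sqrt{\vre}-\sqrt r)\sqrt{\vre}\vue$. The residual parts of the scalar quantities are $O(\ep)$ by \eqref{B6}.
Since $p$ and $s$ are of class $C^1$, their essential parts are bounded by $\ess{|\cR_\ep|+|\cT_\ep|}$ times a bounded factor that tends to zero in measure, uniformly in time.
This proves \eqref{B13}. The same argument applies at $t=0$. Together with \eqref{M2}, it shows that $X_\ep(0)\to X_0$ weakly in $H$, so $X_0\in H$. By \eqref{S2},
\begin{equation}\label{B14}
\ell_\ep(\cdot;Y)-\la X_\ep,Y\ra\to0\ \mbox{ in }L^\infty(0,T),\qquad\ell_\ep(0;Y)\to\la X_0,Y\ra\qquad\mbox{for }Y\in\cN_0\cup\{Y_B\}.
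\end{equation}

Finally, let $\cV=L^2(\Omega)\times W^{1,2}_0(\Omega)\times W^{1,2}_0(\Omega;\mathbb{R}^3)$ and $X_\ep^*=(m_\ep\ess{\cR_\ep},\cT_\ep,\vue)-Y_B$.
By \eqref{B8}, \eqref{B9} and \eqref{B11},
\begin{equation}\label{B15}
\|X_\ep^*\|_{L^2(0,T;\cV)}\lesssim1,\qquad X_\ep^*+Y_B-X_\ep\to0\ \mbox{ in }L^2(0,T;H).
\end{equation}

\section{Convergence to the target system}
\label{co}

\subsection{The slow component}

Let $Y\in\cN_0$. Test \eqref{B1}, \eqref{B2}, \eqref{B3} by $\tilde\alpha\in C^1[0,1]$, $\tilde\cT$, $\tilde\vv$, add the results and divide by $\ep$.
The singular terms cancel exactly, because $\tilde\alpha'=\bar s'\tilde\cT$, $\Div\tilde\vv=0$ and $\tilde v_3=0$. The measure $\sigma_\ep/\ep$ has mass $O(\ep)$ by \eqref{B7}. Thus
\begin{equation}\label{c1}
\ell_\ep(\tau;Y)-\ell_\ep(0;Y)=\int_0^\tau\!\!\intO{\Big[(\vre\vue\otimes\vue-\bS_\ep):\Grad\tilde\vv+(\Sigma_\ep u_{\ep,3}-j_{\ep,3})\tilde\cT'\Big]}\dt+O(\ep)
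\end{equation}
uniformly for a.a.\ $\tau$. By \eqref{B10}, the right--hand side is bounded in $C^{1/2}[0,T]$ up to a uniformly small error.
We use \eqref{B14}, the Arzel\`a--Ascoli theorem, the density of $\cN_0$ and a diagonal argument. They provide a subsequence and
$X=(\cR,\cT,\vU)\in C_{\rm weak}([0,T];\cN)$ such that $X(0)=\bP X_0$ and
\begin{equation}\label{c2}
\esssup_{t\in(0,T)}\ \sup_{Y\in\mathcal C}|\la X_\ep(t)-X(t),Y\ra|\to0\qquad\mbox{for every compact }\mathcal C\subset\cN .
\end{equation}
As $W^{1,2}_0$ is compactly embedded in $L^2$, it follows that
\begin{equation}\label{c3}
\bP X_\ep\to X\quad\mbox{in }L^\infty W^{-1,2}.
\end{equation}

\subsection{Damping of the fast waves}

System \eqref{i7} reads $\ep\partial_tMX+AX=0$, where
\[
AX=\big(\Div(r\vv),\ r\bar s'v_3,\ \Grad\cP+g\cR\vc e_3\big).
\]
In this subsection all spaces are complexified. Since $W^{3,2}_0\subset C^1(\overline\Omega)$, the space $W^{-3,2}$ contains finite measures and first derivatives of integrable functions.

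\begin{Lemma}[{\bf No waves satisfy the Dirichlet conditions}]\label{Lu}
Let $\omega\in\mathbb{R}$, and let $X\in\cV$ satisfy $(i\omega M+A)X=0$ in the sense of distributions. Then $X\in\cN$.
\end{Lemma}

\begin{proof}
Suppose $\omega=0$. As $\bar s'>0$, we get $v_3=0$, and then ${\rm div}_h\vv_h=0$. Moreover $\nabla_h\cP=0$ and $g\cR=-\partial_{x_3}\cP$.
So $\cP$, $\cR$, and hence $\cT$, depend only on $x_3$, and $X\in\cN$.

Suppose $\omega\ne0$. Fix $k\in\pi\mathbb{Z}^2$, and denote the $k$-th horizontal Fourier coefficients of all quantities by the same letters.
The equations give $r\vv_h=-k\cP/\omega$ and
\[
\Sigma=\frac{i r\bar s'}\omega v_3,\qquad(rv_3)'=-i\omega\cR+\frac{i|k|^2}\omega\cP,\qquad\cP'=-i\omega rv_3-g\cR .
\]
The functions $v_3$ and $\cT$ are continuous and vanish at $x_3=0$. By the first equation, the same is true of $\Sigma$. Since $\bar s_\vr\ne0$, it is true of $\cR$, and so of $\cP$.
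On the other hand, $\bar p_\vr\bar s_\vt-\bar p_\vt\bar s_\vr>0$, so \eqref{i6} can be inverted, and
$|\cR|+|\cT|\lesssim|\cP|+|\Sigma|\lesssim|\cP|+|v_3|$. Thus $\vc y=(rv_3,\cP)$ satisfies $|\vc y'|\le C(k,\omega)|\vc y|$ and $\vc y(0)=0$.
Hence $\vc y=0$ for every $k$, and $X=0$.
\end{proof}

The condition on $\cT$ is essential here: purely vertical sound waves satisfy the no--slip condition.

\begin{Lemma}[{\bf Resolvent estimate}]\label{Lr}
For every $\eta>0$ there is $C_\eta$ such that
\begin{equation}\label{c4}
\|\bQ X\|_{W^{-1,2}}\le\eta\|X\|_{\cV}+\frac{C_\eta}{1+|\omega|}\|(i\omega M+A)X\|_{W^{-3,2}}\qquad\mbox{for all }\omega\in\mathbb{R},\ X\in\cV .
\end{equation}
\end{Lemma}

\begin{proof}
If not, there are $\eta>0$, $\omega_j$ and $X_j$ such that
\[
\|X_j\|_\cV=1,\qquad\|\bQ X_j\|_{W^{-1,2}}\ge\eta,\qquad(1+|\omega_j|)^{-1}(i\omega_jM+A)X_j\to0\ \mbox{ in }W^{-3,2}.
\]
We may assume that $X_j\to X$ weakly in $\cV$ and $\omega_j\to\omega\in[-\infty,\infty]$. Then $\bQ X_j\to\bQ X$ weakly in $L^2$, hence strongly in $W^{-1,2}$, and so $\bQ X\ne0$.
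If $\omega$ is infinite, the last relation gives $MX=0$, that is, $X=0$. If $\omega$ is finite, it gives $(i\omega M+A)X=0$, and $X\in\cN$ by Lemma \ref{Lu}.
Both conclusions contradict $\bQ X\ne0$.
\end{proof}

We apply \eqref{c4} to $X_\ep^*$. In view of \eqref{B13}, \eqref{B15} and $AY_B=0$, equations \eqref{B1}--\eqref{B3} take the form
\[
\ep\partial_t\Lambda_\ep+AX_\ep^*=F^1_\ep+F^2_\ep,\qquad\Lambda_\ep=M(X_\ep^*+Y_B)-F_\ep^0 .
\]
Here $F^0_\ep,F^1_\ep\to0$ in $L^2W^{-3,2}$, and $F^2_\ep$ is the vector of right--hand sides of \eqref{B1}--\eqref{B3}. By \eqref{B7} and \eqref{B10},
$F^2_\ep$ is a $W^{-3,2}$-valued measure on $(0,T)$ of total variation $O(\ep)$. For $\zeta\in C^\infty_c(0,T)$ we get, on the whole time axis,
\[
(\ep\partial_tM+A)(\zeta X_\ep^*)=\ep\partial_t(\zeta F^0_\ep)+\zeta F^1_\ep+\big[\zeta F^2_\ep+\ep(\partial_t\zeta)(\Lambda_\ep-MY_B)\big].
\]
Take the Fourier transform in time, with dual variable $\nu$. The transform of the bracket is $O(\ep)$ in $W^{-3,2}$, uniformly in $\nu$. Therefore \eqref{c4} with $\omega=\ep\nu$ gives
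\[
\big\|\bQ\widehat{\zeta X_\ep^*}(\nu)\big\|_{W^{-1,2}}\le\eta\big\|\widehat{\zeta X_\ep^*}(\nu)\big\|_\cV
+C_\eta\Big(\big\|\widehat{\zeta F^0_\ep}(\nu)\big\|_{W^{-3,2}}+\big\|\widehat{\zeta F^1_\ep}(\nu)\big\|_{W^{-3,2}}+\frac{C\ep}{1+\ep|\nu|}\Big).
\]
The last fraction has norm $O(\sqrt\ep)$ in $L^2(\mathbb{R})$. Plancherel's theorem and \eqref{B15} yield
\[
\limsup_{\ep\to0}\|\zeta\,\bQ X_\ep^*\|_{L^2W^{-1,2}}\lesssim\eta\,\|\zeta\|_{L^\infty}\qquad\mbox{for every }\eta>0 .
\]
By \eqref{B15} and $\bQ Y_B=0$, we may replace $X_\ep^*$ by $X_\ep$. As $X_\ep$ is bounded in $L^\infty(0,T;H)$, we may then remove $\zeta$. Together with \eqref{c3}, this proves
\begin{equation}\label{c5}
X_\ep\to X\quad\mbox{strongly in }L^2W^{-1,2}\mbox{ and weakly-$*$ in }L^\infty(0,T;H).
\end{equation}

\subsection{Limit passage}

By \eqref{B15} and \eqref{c5}, $X_\ep^*\to X-Y_B$ weakly in $L^2(0,T;\cV)$ and strongly in $L^2W^{-1,2}$. The inequality
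$\|f\|_{L^2}^2\le\|f\|_{W^{-1,2}}\|f\|_{W^{1,2}_0}$ and interpolation with $L^2L^6$ give
\begin{equation}\label{c6}
\vue\to\vU,\quad\cT_\ep\to\cT\qquad\mbox{weakly in }L^2W^{1,2}\mbox{ and strongly in }L^2L^5 .
\end{equation}
Moreover, $\cR_\ep\to\cR$ weakly-$*$ in $L^\infty L^{5/3}$ by \eqref{B9}, \eqref{B13} and \eqref{c5}.

We can now let $\ep\to0$ in \eqref{c1}. We have $\vre\vue\otimes\vue\to r\vU\otimes\vU$ in $L^1L^1$. Since $U_3=0$, relations \eqref{B6}, \eqref{B9} and \eqref{c6} imply
\begin{equation}\label{c7}
\Sigma_\ep u_{\ep,3}\to0\quad\mbox{in }L^1L^1 .
\end{equation}
As $\vte\to\Theta$ in $L^\infty L^4$, we also have $\bS_\ep\to\mu(\Theta)(\Grad\vU+\Grad^t\vU)$ weakly in $L^1L^1$, and, by \eqref{B10},
$\vc j_\ep\to\kappa(\Theta)\Theta^{-1}\Grad\cT$ weakly in $L^1L^1$. Hence $X$ satisfies \eqref{S3}, and part (i) of Theorem \ref{MT} follows.

\subsection{Convergence of the energy for almost all times}

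In this subsection the solutions are renormalized. Our aim is to show that
\begin{equation}\label{c8}
\cE_\ep\to\frac12\|X\|_H^2\quad\mbox{in }L^1_{\rm loc}(0,T).
\end{equation}
We use two tools. The first is an elementary fact.
\begin{itemize}
\item[(W)] Let $f_\ep\to f$ weakly in $L^2$ of a set of finite measure, and let the weights $c_\ep\ge c>0$ converge in measure to a bounded function $c_0$. Then
$\liminf\int c_\ep|f_\ep|^2\ge\int c_0|f|^2$. If $\limsup\int c_\ep|f_\ep|^2\le\int c_0|f|^2$, then $f_\ep\to f$ strongly in $L^2$.
\end{itemize}
Indeed, after truncating $c_\ep$ at the level $1+\sup c_0$, we have $\sqrt{c_\ep}f_\ep\to\sqrt{c_0}f$ weakly in $L^2$.

The second is Bogovskii's operator $\cB$. It is linear, $\Div\cB[f]=f-f_\Omega$, where $f_\Omega$ is the mean value, and
\begin{equation}\label{c9}
\|\cB[f]\|_{W^{1,q}_0}\lesssim\|f\|_{L^q},\qquad\|\cB[\Div\vc f]\|_{L^q}\lesssim\|\vc f\|_{L^q},\qquad1<q<\infty .
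\end{equation}
In the second bound, $\Div\vc f$ is the functional $\phi\mapsto-\intO{\vc f\cdot\Grad\phi}$ on $W^{1,q'}(\Omega)$.
See \cite{GHH} or \cite[Chapter 11]{FN} for bounded Lipschitz domains; a partition of unity in $x_h$ carries the construction over to $\Omega$.

\subsubsection{Pressure estimate}

Choose a non--decreasing $b\in C^1[0,\infty)$ such that $b(z)=z$ for $z\le\vr_+$ and $b$ is constant for large $z$. Put
\[
B_\ep=\frac{b(\vre)-r}\ep,\qquad\bfphi_\ep=\zeta(t)\cB[B_\ep],\qquad0\le\zeta\in C^\infty_c(0,T).
\]
We have $B_\ep=\cR_\ep$ on the essential set and $|B_\ep|\lesssim1/\ep$ everywhere. By \eqref{B9}, $B_\ep$ is bounded in $L^\infty L^2$, and $\ep B_\ep\to0$ in $L^\infty L^q$ for all $q<\infty$.
Furthermore, $B_\ep-m_\ep\ess{\cR_\ep}\to0$ in $L^\infty L^{6/5}$, so $B_\ep\to\cR$ in $L^2W^{-1,2}$ by \eqref{c5}.
Every subsequence thus has a further one along which $B_\ep(t)\to\cR(t)$ weakly in $L^2$ for a.a.\ $t$. Since $\cB:L^2\to L^3$ is compact, dominated convergence gives
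\begin{equation}\label{c10}
(B_\ep)_\Omega\to\cR_\Omega\ \mbox{ in }L^2(0,T),\qquad\bfphi_\ep\to\zeta\cB[\cR]\ \mbox{ in }L^2L^3 .
\end{equation}

By \eqref{L3} and $\Div(r\vU)=0$,
\[
\ep\partial_t\bfphi_\ep=(\partial_t\zeta)\,\cB[\ep B_\ep]-\zeta\,\cB\big[\Div(b(\vre)\vue-r\vU)\big]-\zeta\,\cB\big[(\vre b'(\vre)-b(\vre))\Div\vue\big].
\]
Here $b(\vre)\vue\to r\vU$ in $L^2L^5$ by \eqref{c6}. The factor $\vre b'(\vre)-b(\vre)$ is bounded and vanishes on the essential set, so
its product with $\Div\vue$ tends to zero in $L^2L^{15/8}$. As $W^{1,15/8}\subset L^5$, the bounds \eqref{c9} show that
\begin{equation}\label{c11}
\ep\partial_t\bfphi_\ep\to0\ \mbox{ in }L^2L^5,\qquad\ep\Grad\bfphi_\ep\to0\ \mbox{ in }L^\infty L^{15}.
\end{equation}

Although $\cP_\ep$ is only known to be integrable, $\bfphi_\ep$ is an admissible test function in \eqref{B3}. To see this, let $\psi\in C^\infty_c(0,T)$.
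By \eqref{B3} and \eqref{B10}, the gradient of $\int\psi\cP_\ep\dt$ lies in $W^{-1,15/14}$. By Ne\v cas' lemma, this function lies in $L^{15/14}$.
So \eqref{B3} may be tested by $\psi(t)\vc w(x)$ with $\vc w\in W^{1,15}_0$, and hence by mollifications of $\bfphi_\ep$ in time.
The mollification can be removed because $\Div\bfphi_\ep$ is bounded for fixed $\ep$. We obtain
\begin{multline*}
\intQ{\zeta\cP_\ep B_\ep}=\intQ{\big[\zeta\cP_\ep(B_\ep)_\Omega+g\cR_\ep\varphi_{\ep,3}\big]}\\
+\ep\intQ{\big[(\bS_\ep-\vre\vue\otimes\vue):\Grad\bfphi_\ep-\vre\vue\cdot\partial_t\bfphi_\ep\big]}.
\end{multline*}
The last line tends to zero by \eqref{B10} and \eqref{c11}. In the first line we use \eqref{B13}, \eqref{c5} and \eqref{c10}. Since $\Grad\cP+g\cR\vc e_3=0$, the result is
\begin{equation}\label{c12}
\intQ{\zeta\cP_\ep B_\ep}\to\intQ{\zeta\big[\cP\,\cR_\Omega+g\cR\,\cB[\cR]\cdot\vc e_3\big]}=\intQ{\zeta\cP\cR}.
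\end{equation}

\subsubsection{Oscillations and concentrations}

Split $\cP_\ep=\cP_\ep^1+\cP_\ep^2$, where
\[
\cP^1_\ep=\frac{p(\vre,\Theta)-p(r,\Theta)}\ep,\qquad\cP^2_\ep=\frac{p(\vre,\vte)-p(\vre,\Theta)}\ep .
\]
By \eqref{c6}, $\ess{\cP^2_\ep}\to\bar p_\vt\cT$ in $L^2L^2$. By \eqref{L4} and \eqref{B9},
\[
\|\res{\cP_\ep^2B_\ep}\|_{L^1}\lesssim\frac1\ep\|\cT_\ep\|_{L^6}\|\res{1+\vre+\vte^3}\|_{L^{6/5}}\lesssim\ep^{\frac23}\|\cT_\ep\|_{L^6}.
\]
As $B_\ep\to\cR$ weakly in $L^2L^2$, relation \eqref{c12} reduces to
\begin{equation}\label{c13}
\intQ{\zeta\cP^1_\ep B_\ep}\to\intQ{\zeta\,\bar p_\vr\cR^2}.
\end{equation}
The integrand on the left is non--negative. On the essential set, $\cP^1_\ep B_\ep=c_\ep\cR_\ep^2$, where
$c_\ep=\int_0^1\partial_\vr p(r+z(\vre-r),\Theta)\D z$. If we put $c_\ep=\bar p_\vr$ elsewhere, then (W) applies to $f_\ep=\sqrt\zeta\ess{\cR_\ep}$, and \eqref{c13} forces
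\[
\sqrt\zeta\,\ess{\cR_\ep}\to\sqrt\zeta\,\cR\ \mbox{ in }L^2L^2,\qquad\intQ{\zeta\res{\cP_\ep^1B_\ep}}\to0 .
\]
Where $\vre\notin[\vr_-,\vr_+]$, we have $\cP^1_\ep B_\ep\gtrsim\ep^{-2}(1+\vre^{5/3})$. Where $\vte\notin[\Theta/2,2\Theta]$, we have $1+\vte^4\lesssim(\vte^2-\Theta^2)^2$.
Consequently, by \eqref{B12}, \eqref{B9} and H\"older's inequality,
\[
\cE_\ep^{\rm res}\lesssim\intO{\res{\cP^1_\ep B_\ep}}+\ep^{\frac43}\Big\|\frac{\vte^2-\Theta^2}\ep\Big\|_{L^6}^2 ,
\]
and \eqref{B8} gives $\cE^{\rm res}_\ep\to0$ in $L^1_{\rm loc}(0,T)$. In addition, $X_\ep\to X$ in $L^2_{\rm loc}(0,T;H)$ by \eqref{B11}, \eqref{B15}, \eqref{c6} and the
strong convergence of $\ess{\cR_\ep}$. This proves \eqref{c8}.

\subsection{Uniform convergence in time}

As long as $(\cR,\cT)$ is bounded in $L^\infty(\Omega)$ and $\vU$ in $L^6(\Omega)$, relations \eqref{L7}, \eqref{B9}, \eqref{B11} and \eqref{B12} show that the quantities
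\begin{equation}\label{c14}
\intO{E_\ep(\vre,\vte,\vue\,|\,r+\ep\cR,\Theta+\ep\cT,\vU)}\qquad\mbox{and}\qquad\|X_\ep-X\|_H^2+\cE^{\rm res}_\ep
\end{equation}
bound each other up to a constant factor and a uniformly small error. By Theorem \ref{TS}(b), this applies on $(\delta,T)$, and in case (iii) on $[0,T)$.

We choose a time $t_1\le\delta$ that is admissible in \eqref{B4} and \eqref{B14} and satisfies
\begin{equation}\label{c15}
\cE_\ep(t_1)\to\frac12\|X(t_1)\|_H^2,\qquad\ell_\ep(t_1;Y_B)\to\la X(t_1),Y_B\ra .
\end{equation}
In case (iii), $t_1=0$ will do, by \eqref{M5} and \eqref{c14}. In case (ii), almost every $t_1\in(0,\delta)$ will do, by \eqref{c8} and \eqref{c2}, once we pass to a further subsequence.
The extraction is harmless, because $X$ is already fixed.

Put $I_\ep(t)=\int_{t_1}^t\cD_\ep$ and $I(t)=\int_{t_1}^t\cD$. Subtract the energy \emph{equality} \eqref{S4} from \eqref{B4}. Using \eqref{B14}, \eqref{c2}, \eqref{c7} and \eqref{c15}, we get
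\[
\cE_\ep(t)-\frac12\|X(t)\|^2_H+I_\ep(t)-I(t)\le o(1)\qquad\mbox{uniformly for a.a.\ }t\in(t_1,T).
\]
By \eqref{B12},
\[
\cE_\ep-\frac12\|X\|_H^2=\frac12\|X_\ep-X\|_H^2+\cE_\ep^{\rm res}+\la X_\ep-X,X\ra .
\]
The last term tends to zero uniformly by \eqref{c2}, since $X([0,T])$ is compact by Theorem \ref{TS}(a). Therefore
\begin{equation}\label{c16}
\frac12\|X_\ep(t)-X(t)\|_H^2+\cE_\ep^{\rm res}(t)+I_\ep(t)-I(t)\le o(1)\qquad\mbox{uniformly for a.a.\ }t\in(t_1,T).
\end{equation}
Now
\[
\cD_\ep\ge\intO{\Big[\frac{\vt_B\,\mu(\vte)}{2\vte}\Big|\Grad\vue+\Grad^t\vue-\frac23\Div\vue\mathbb I\Big|^2+\frac{\vt_B\,\kappa(\vte)}{\vte^2}|\Grad\cT_\ep|^2\Big]},
\]
and both weights satisfy the assumptions of (W). Hence $\liminf I_\ep(t)\ge I(t)$ for every $t$. The functions $I_\ep$ are monotone and $I$ is continuous, so $I_\ep-I\ge-o(1)$ uniformly.
Thus \eqref{c16} and \eqref{c14} imply \eqref{M3}. Relation \eqref{c16} also gives $\limsup I_\ep(T)\le I(T)$, and \eqref{M4} follows from (W) and Korn's inequality.

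The final assertion of Theorem \ref{MT} is a consequence of Theorem \ref{TS}(c). This completes the proof of Theorem \ref{MT}.

\section{Finite energy solutions of the target problem}
\label{E}

It remains to prove Theorem \ref{TS}. Identity \eqref{S3} splits into independent problems in $\cN_1$ and $\cN_2$.

\subsection{The thermal part}

The form $\frac{\kappa(\Theta)}\Theta\intO{\cT'\tilde\cT'}$, defined on $\cV_1=\{Y\in\cN_1:\tilde\cT\in W^{1,2}_0(0,1)\}$, is symmetric, non--negative, closed and densely defined in $\cN_1$.
Let $L$ be the associated self--adjoint operator. The set $\cN_0\cap\cN_1$ is dense in $\cV_1$, and $\cT_B'$ is constant. So \eqref{S3} says that
$X_1=(\cR,\cT,0)-Y_B\in L^2(0,T;\cV_1)$ is a variational solution of $\partial_tX_1+LX_1=0$. Hence $X_1(t)=\exp(-tL)X_1(0)$.

This function is continuous in $H$ and determined by its initial value. It is bounded in $\cV_1\subset L^\infty$ on $[\delta,T]$, and on $[0,T]$ if $X_1(0)\in\cV_1$.
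Its energy identity is the thermal part of \eqref{S4}, because $\|\cT'-\cT_B'\|^2_{L^2}=\|\cT'\|^2_{L^2}-\|\cT_B'\|^2_{L^2}$.

\subsection{Energy equality for Majda's system}

We identify $\vU$ with $\vU_h$, write $\mu=\mu(\Theta)$, and denote by $(\cdot,\cdot)_h$ and $|\cdot|_h$ the scalar product and the norm of $L^2(\mathbb{T}^2)$.
The idea is that $f(t,x_3)=|\vU(t,\cdot,x_3)|_h$ is a subsolution of a one--dimensional heat equation. To justify this we estimate the energy flux in each layer,
in the spirit of Constantin, E and Titi \cite{CET}. For energy rigidity in a different anisotropic model, see Demmel and Wiedemann \cite{DW}.

\subsubsection{Horizontal truncation}

For $n\ge1$, let $\vU_n$ be the part of $\vU$ with horizontal frequencies $|k|\le n$. Put $\vU^n=\vU-\vU_n$ and $f_n=|\vU_n|_h$. By \eqref{S3},
\begin{equation}\label{E1}
r\partial_t\vU_n-\mu\Delta_x\vU_n=r\vc N_n,\qquad\vc N_n=-\big(\vc H\,{\rm div}_h(\vU\otimes\vU)\big)_n .
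\end{equation}
We have $|\vc N_n|_h\le C(n)f^2$, and $f\in L^\infty(0,T;L^2(0,1))\cap L^2(0,T;W^{1,2}_0(0,1))\subset L^4((0,T)\times(0,1))$. Thus $\vc N_n\in L^2L^2$.
By linear parabolic theory, $\vU_n\in C([0,T];L^2)$, and $\partial_t\vU_n$ and $\Grad^2\vU_n$ are square integrable away from $t=0$.

Since $(\vU\cdot\nabla_h\vU_n,\vU_n)_h=0$, we have
\[
(\vc N_n,\vU_n)_h=(\vU_n\cdot\nabla_h\vU_n,\vU^n)_h+(\vU^n\cdot\nabla_h\vU_n,\vU^n)_h .
\]
Bernstein's inequalities on $\mathbb{T}^2$ read
\[
\|\vU_n\|_{L^\infty(\mathbb{T}^2)}\lesssim nf_n,\qquad\|\nabla_h\vU_n\|_{L^\infty(\mathbb{T}^2)}\lesssim n^2f_n,\qquad|\vU^n|_h\le n^{-1}|\nabla_h\vU^n|_h .
\]
They imply
\begin{equation}\label{E2}
|(\vc N_n,\vU_n)_h|\le f_n\,g_n,\qquad g_n:=C\,|\nabla_h\vU|_h\,|\nabla_h\vU^n|_h\to0\ \mbox{ in }L^1((0,T)\times(0,1)).
\end{equation}

\subsubsection{Comparison principle}

Let $w=(f_n^2+\eta^2)^{1/2}$ with $\eta>0$. The Cauchy--Schwarz inequality gives $w\,\partial^2_{x_3}w\ge(\partial^2_{x_3}\vU_n,\vU_n)_h$. By \eqref{E1} and \eqref{E2},
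\[
r\partial_tw-\mu\partial_{x_3}^2w\le\frac{r(\vc N_n,\vU_n)_h-\mu|\nabla_h\vU_n|_h^2}w\le rg_n .
\]
Let $F$ solve $r\partial_tF=\mu\partial^2_{x_3}F$ with $F=0$ at $x_3=0,1$ and $F(0)=f(0)\in L^2(0,1)$. The function $z=w-\eta-F$ vanishes at $x_3=0,1$, and $z(0)\le0$.
Multiplying its differential inequality by non--decreasing Lipschitz approximations of the indicator of $\{z>0\}$, we find
\[
\int_0^1r\,z^+(t)\D x_3\le\int_0^T\!\!\int_0^1rg_n\D x_3\dt .
\]
Letting $\eta\to0$ and then $n\to\infty$, we conclude that
\begin{equation}\label{E3}
f(t,\cdot)\le F(t,\cdot)\quad\mbox{a.e.\ in }(0,1),\mbox{ for all }t\in[0,T].
\end{equation}

Let $t_1>0$, so that $F$ is bounded on $[t_1,T]\times[0,1]$. We test \eqref{E1} by $\vU_n$ and let $n\to\infty$. By \eqref{E2} and \eqref{E3}, the right--hand side vanishes in the limit, and
\begin{equation}\label{E4}
\Big[\frac12\intO{r|\vU|^2}\Big]_{t_1}^{t_2}+\mu\int_{t_1}^{t_2}\!\!\intO{|\Grad\vU|^2}\dt=0 .
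\end{equation}
Moreover, \eqref{E3} gives $\intO{r|\vU(t)|^2}\le\int_0^1rF(t)^2\D x_3\le\intO{r|\vU(0)|^2}$. With weak continuity, this implies $\vU(t)\to\vU(0)$ in $L^2$ as $t\to0$.
So \eqref{E4} holds for $t_1=0$ as well, and $\vU\in C([0,T];L^2)$. Part (a) is proved.

Finally, Ladyzhenskaya's inequality $\|\vU\|^4_{L^4(\mathbb{T}^2)}\lesssim f^2\|\vU\|^2_{W^{1,2}(\mathbb{T}^2)}$ and \eqref{E3} show that
\begin{equation}\label{E5}
\vU\in L^4((t_1,T)\times\Omega)\qquad\mbox{for every }t_1>0 .
\end{equation}

\subsection{Uniqueness and regularity}

Suppose $\nabla_h\vU(0)\in L^2$. We construct a second solution $\vV$ with the same initial value by Galerkin's method.
Let $e_{k,j}(x_3)$ be the Dirichlet eigenfunctions of $-e''+|k|^2e=\nu re$. As a basis we take the fields $k^\perp\cos(k\cdot x_h)e_{k,j}$ and $k^\perp\sin(k\cdot x_h)e_{k,j}$,
with $k\in\pi\mathbb{Z}^2\setminus\{0\}$ modulo sign, together with $\vc e_1e_{0,j}$ and $\vc e_2e_{0,j}$.
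They are eigenfunctions of $\Delta_h$ and are orthogonal both in $\cN_2$ and in $W^{1,2}_0$.

We may therefore test the approximate equations by $\vV$, $-\Delta_h\vV$ and $\partial_t\vV$. The first choice gives the energy bound. For the second, we use the planar identity
$(\vV\cdot\nabla_h\vV,\Delta_h\vV)_h=0$ in each layer; this is the conservation law behind the vorticity argument in \cite[Section 7]{BBFOT}. It yields
\[
\frac12\frac{{\rm d}}{{\rm d}t}\intO{r|\nabla_h\vV|^2}+\mu\intO{|\Grad\nabla_h\vV|^2}=0 .
\]
The third choice gives
\[
\frac{{\rm d}}{{\rm d}t}\|\Grad\vV\|_{L^2}^2\lesssim\|\vV\|_{L^6}^2\|\nabla_h\vV\|^2_{L^3}\lesssim\|\nabla_h\vV\|^2_{W^{1,2}}\|\Grad\vV\|_{L^2}^2 .
\]
The usual compactness argument produces a weak solution $\vV$ with $\nabla_h\vV\in L^\infty L^2\cap L^2W^{1,2}$. By Gr\"onwall's lemma, $\vV\in L^\infty W^{1,2}_0$ if $\vU(0)\in W^{1,2}_0$.

Both $\vU$ and $\vV$ satisfy \eqref{E5}, so the difference of their equations can be tested by $\vc w=\vU-\vV$ on $(t_1,T)$. We get
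\[
\frac12\frac{{\rm d}}{{\rm d}t}\intO{r|\vc w|^2}+\mu\|\Grad\vc w\|_{L^2}^2=-\intO{r(\vc w\cdot\nabla_h\vV)\cdot\vc w}
\lesssim\|\vc w\|_{L^4}^2\lesssim\|\vc w\|_{L^2}^{\frac12}\|\Grad\vc w\|_{L^2}^{\frac32}.
\]
Young's inequality and Gr\"onwall's lemma give $\|\vc w(t)\|_{L^2}\le C\|\vc w(t_1)\|_{L^2}$, with $C$ independent of $t_1$. By part (a), the right--hand side tends to zero as $t_1\to0$.
Hence $\vU=\vV$. This proves (c), and also (b) with $\delta=0$.

For an arbitrary weak solution, $\vU(t_0)\in W^{1,2}_0$ for a.a.\ $t_0\in(0,\delta)$. Applying the preceding argument from such a time gives (b).
This completes the proof of Theorem \ref{TS}.

\end{document}
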